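\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{lemma}{\sc Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{\textbf{Separating Price Heterogeneity\\ from Preference Heterogeneity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent On finitely many budgets, consumers who share a utility function but face different prices can imitate consumers with different preferences. We show that the two sources of heterogeneity can nevertheless be separated. Suppose there are finitely many preference types, demand is analytic and satisfies a generic condition, and price dispersion is bounded and stable. Then the cross-sectional distributions of expenditure on any open set of budgets determine the number of types, the demand function and population share of each type, and the joint distribution of the unobserved prices it faces. The only confounding that remains is between a price and an equivalence scale.
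\end{abstract}

\section{Introduction}

\noindent Can expenditure data tell us whether consumers differ in their tastes or in the prices they pay? Household surveys usually record spending but not prices, so the analyst uses a price index and attributes the remaining variation to preferences. \citet{QT} show that this attribution cannot be checked with a finite data set. Any such data set that is explained by heterogeneous preferences is also explained by a single utility function, with each consumer facing a fixed multiple of the price index, and conversely. The two explanations can nonetheless disagree about real incomes and about who is hurt by a price change.

Their theorem leaves open whether richer cross-sectional data could separate the two sources of heterogeneity, especially when both are present. In this paper we show that they can, provided budgets vary continuously and demand is analytic.

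In our model there are $K$ goods, and a budget is a vector $q\in\R^K$ of log price indices relative to total expenditure. A consumer has a preference type $h$ and a vector $\ell\in\R^K$ of log price wedges. Her expenditure shares are
$$w=s_h(q+\ell).$$
The analyst observes the distribution of $w$ at each $q$ in some set, but cannot follow a consumer from one budget to another. The number of types, their population shares, the functions $s_h$, and the distribution of $\ell$ for each type are all unknown. The wedges are bounded, but may be continuously distributed and arbitrarily correlated across goods and with preferences. Since there are $K$ wedges and only $K-1$ free shares, a consumer's prices could not be inferred from her spending even if her preferences were known.

\head{Constrained utility-maximization.} A wedge acts on expenditure exactly as an equivalence scale does, so no data can distinguish these two. Our main result (Theorem \ref{thm:main}) is that nothing else is confounded: \textbf{\emph{cross-sections on any set of budgets of positive measure determine the number of preference types, the demand function and population share of each, and the joint distribution of the prices each type faces.}} No instrument, auxiliary price data, separability, or large variation in prices is used. The true preferences must satisfy a regularity condition, which is generic (Proposition \ref{prop:generic}). The competing explanations need not satisfy it.

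It follows that a common analytic utility function cannot imitate two or more regular types, whatever bounded price heterogeneity accompanies it. It also follows that cross-sections determine everything that a panel of expenditures would reveal, including the distribution of the welfare effects of a price change. We show by example that the theorem fails if analyticity is weakened to infinite differentiability, or if regularity is dropped.

\head{Homothetic and augmented utility.} Homothetic preferences are not regular, because the overall level of a consumer's prices has no effect on her shares. In Section \ref{sec:aug} we show that, within the homothetic class, the types and the distributions of \emph{relative} prices are identified. The same result covers inattention to prices in the expenditure-augmented utility model (Theorem \ref{thm:square}).

\section{Model and basic definitions}\label{sec:model}

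There are $K\ge2$ goods. The analyst observes a price index $\overline p\in\R^K_{++}$, a consumer's total expenditure $m$, and its allocation across goods. We call $q=(\log(\overline p_k/m))_{k\le K}$ the \textbf{budget}. The consumer acts on the prices $e^{\ell_k}\overline p_k$, and we call $\ell\in\R^K$ her \textbf{wedge}. As in \citet{QT}, these may be the prices she really pays or the prices she perceives.

\head{Utility maximization.} We describe a utility function with single-valued, budget-exhausting demand by its \textbf{share function} $s:\R^K\to\R^{K-1}$. Here $s(z)$ lists the expenditure shares of goods $1,\dots,K-1$ when the log prices relative to total expenditure are $z$. A consumer with wedge $\ell$ therefore has shares $s(q+\ell)$. Throughout, \emph{analytic} means real-analytic.

\head{Equivalence scales.} We call $s(\cdot+a)$, for $a\in\R^K$, a \textbf{translate} of $s$. If $u$ has share function $s$, then $s(\cdot+a)$ is the share function of $u(e^{-a_1}x_1,\dots,e^{-a_K}x_K)$. Translates thus correspond to the equivalence scales of \citet{Barten}. A consumer with share function $s(\cdot+a)$ and wedge $\ell$ spends, at every budget, like one with share function $s$ and wedge $\ell+a$. We therefore count share functions that are translates of each other as one type, and absorb the scales into the wedges.

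\head{Populations.} A \textbf{population} is a finite list $\mathcal P=\{(\pi_h,s_h,\eta_h)\}_{h=1}^H$ with the following properties.
\begin{itemize}
\item[(a)] The weights $\pi_h$ are positive and sum to one.
\item[(b)] The share functions $s_h$ are analytic, and no two are translates of each other.
\item[(c)] Each $\eta_h$ is a probability distribution of wedges with compact support, and $\int e^{\ell_k}\,d\eta_h(\ell)=1$ for every $k$.
\end{itemize}
The last equation says that the index is correct on average for each type. It is a normalization, since it can be achieved by replacing $s_h$ with a translate and shifting $\eta_h$.

Price heterogeneity is \emph{stable}, in that $\pi_h$ and $\eta_h$ do not vary with the budget. When $H=1$ we have a common utility function with heterogeneous prices. When every $\eta_h$ is a point mass we have heterogeneous preferences with common prices.

\head{Cross-sectional data.} The \textbf{cross-section} of $\mathcal P$ at $q$ is the distribution $F_q$ of shares, defined by
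\begin{equation}\label{eq:cross}
\int f\,dF_q=\sum_{h=1}^H\pi_h\int f\big(s_h(q+\ell)\big)\,d\eta_h(\ell)\quad\text{for all continuous }f.
\end{equation}

\section{Regular Preferences}\label{sec:regular}

Where the Jacobian $Ds$ has rank $K-1$, the budgets at which a consumer has given shares form a curve. This \emph{iso-share curve} shows how relative prices must move to offset the effect of real income on her shares. Let $T(z)$ be a local choice of unit tangent to these curves, so that $(Ds)T=0$, and let $\kappa=(DT)T$ be their curvature vector. We say that $s$ is \textbf{regular} if it has two properties.
\begin{itemize}
\item[(R1)] It is \emph{aperiodic}: $s(\cdot+a)=s$ only if $a=0$.
\item[(R2)] There is a nonempty open set on which $Ds$ has rank $K-1$, and at each point of which some direction $v$ satisfies $(DT)v=0$ and $(D\kappa)v\ne0$.
\end{itemize}
Without (R1), the wedges $\ell$ and $\ell+a$ could never be told apart. Condition (R2) says that, somewhere, the curvature of the iso-share curves is not determined by their direction.

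It is convenient to give examples through indirect utility. Call a smooth function $V(z)$ \emph{admissible} if its partial derivatives are negative and it is convex as a function of $(e^{z_1},\dots,e^{z_K})$. Then $V$ is an indirect utility function, with shares $s_k=\partial_kV/\sum_j\partial_jV$.\footnote{Let $u(x)$ be the infimum of $V$ over the budgets at which $x$ is affordable. By convexity, the bundle given by Roy's identity is the unique maximizer of $u$ on its budget set.}

\head{Example 1.} Let $V(z)=\sum_k(e^{-z_k}+e^{-2z_k})$. The share of good $k$ is proportional to $e^{-z_k}+2e^{-2z_k}$. The derivative of the logarithm of this expression is $-1/u_k$, where
$$u_k=\frac{1+2e^{-z_k}}{1+4e^{-z_k}},\qquad \frac{du_k}{dz_k}=(1-u_k)(2u_k-1)>0.$$
The map $z\mapsto u$ is a diffeomorphism onto $(\frac12,1)^K$, and it can be recovered from the derivatives of the log share ratios. This gives (R1). The matrix $Ds$ has rank $K-1$ and $T=u/|u|$, so $DT$ has rank $K-1$. Differentiating $\log(T_1/T_2)$ in the direction $T$ gives
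$$\frac{\kappa_1}{T_1}-\frac{\kappa_2}{T_2}=(T_1-T_2)(3-2u_1-2u_2).$$
Rescaling $u$ leaves $T$ unchanged, but changes the right side at a nonzero rate when $z_1\ne z_2$. This gives (R2).

\medskip
The next result shows that almost every polynomial perturbation of an analytic admissible function is regular.

\begin{proposition}\label{prop:generic}
Let $V$ be analytic and admissible, and let
$$V_\beta(z)=V(z)+\sum_\alpha\beta_\alpha e^{-\alpha\cdot z},$$
where the sum is over $\alpha\in\{0,1,2,\dots\}^K$ with $1\le\sum_k\alpha_k\le4K+3$. For Lebesgue-almost every $\beta\gg0$, the share function of $V_\beta$ is regular.
\end{proposition}

Each $V_\beta$ is admissible, and $\beta$ may be arbitrarily small. The proof is in the Appendix.

\section{Stable Price Heterogeneity and the Identification of Preferences}\label{sec:main}

\subsection{Recovering preferences and prices}

\begin{theorem}\label{thm:main}
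Let $\mathcal P$ be a population whose share functions are regular, and let $\mathcal P'$ be any population. The following are equivalent.
\begin{itemize}
\item[{\em (i)}] $\mathcal P$ and $\mathcal P'$ have the same cross-sections on a set of budgets of positive Lebesgue measure.
\item[{\em (ii)}] $\mathcal P$ and $\mathcal P'$ have the same number of types and, after relabeling, $\pi_h=\pi'_h$, $s_h=s'_h$, and $\eta_h=\eta'_h$ for every $h$.
\end{itemize}
\end{theorem}

The set in (i) can be an arbitrarily small ball, and the types can overlap completely in the shares they choose. The theorem has two immediate consequences. The first is that the equivalence between price and preference heterogeneity fails at almost every budget.

\begin{corollary}
Let $\mathcal P$ have at least two types, all regular. Take any analytic share function and any stable, bounded distribution of wedges. The cross-sections they generate differ from those of $\mathcal P$ at every budget outside a closed set of measure zero.
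\end{corollary}

\begin{corollary}
If the share functions of $\mathcal P$ are regular, its cross-sections on any set of positive measure determine, among all populations, the distribution of the individual share function $q\mapsto s_h(q+\ell)$. In particular, they determine the joint distribution of expenditure at any list of budgets.
\end{corollary}

When wedges are real price differences, a consumer's compensating variation solves a differential equation that involves only her individual share function \citep{Vartia}. Its distribution is therefore identified too, however the wedges are divided between prices and equivalence scales. With unrestricted preference heterogeneity, by contrast, even average surplus is not identified \citep{HN}.

\head{Relationship to \citet{QT}.} Their proof gives different consumers very different price levels, and then uses Afriat's Theorem to build a utility function that imitates each consumer on a separate region. That utility function is tailored to the observed budgets. An analytic share function cannot be assembled from separate pieces in this way. Analyticity alone does not identify the model, however, because a cross-section pools a continuum of unknown translates of each function. Example 3 below shows that different analytic functions can pool to the same result.

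\head{Relationship to \citet{LP}.} A wedge is a random Barten scale, and Lewbel and Pendakur prove identification results for models with such scales. They do not assume analyticity. Their arguments draw on additive structure and on wide variation in the regressors, and concern a single underlying function. Theorem \ref{thm:main} needs none of these restrictions, and neither set of results contains the other. \citet{FG} identify finite mixtures of analytic functions, which corresponds to wedge distributions with finite support.

\head{Relationship to \citet{BHP}.} A wedge is also a Berkson error in prices. Blundell, Horowitz, and Parey allow a continuous scalar taste, and obtain the error distribution from external price data. In nonparametric Berkson regression, \citet{DHQ} take the error distribution as known, while \citet{Schennach} uses an instrument and one-to-one regression functions. Here the error distribution is recovered without outside information, although the error has more dimensions than the outcome.

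\subsection{The role of the assumptions}

\noindent\textbf{Example 2.} Analyticity cannot be weakened to infinite differentiability, even if all budgets are observed and price dispersion is small. Fix $a\ne0$ and a smooth function $\varphi$ supported in $\{|z|<|a|/2\}$. For $j=1,2$, let
$$V_j(z)=-\frac1K\sum_kz_k+\varphi(z)+\varphi(z-ja).$$
These functions are admissible if $\varphi$ is small in $C^2$. The proof of Proposition \ref{prop:generic} shows that $\varphi$ can also be chosen so that (R2) holds. The share functions $s_1$ and $s_2$ are then nonconstant, but equal a constant $\bar s$ outside a bounded set. So they are regular, and they are not translates of each other.

For each $f$ there is a function $G$, not depending on $j$, such that $f(s_j(z))=f(\bar s)+G(z)+G(z-ja)$. Give $s_1$ the equally likely wedges $0$ and $-2a$, and give $s_2$ the equally likely wedges $0$ and $-a$. In both cases the mean of $f$ at $q$ is $f(\bar s)+\frac12\sum_{j=0}^3G(q-ja)$. All cross-sections therefore coincide.

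\head{Example 3.} Regularity cannot be dropped. Let $K=2$ and, for $0\le\epsilon<1$, let
$$V_\epsilon(z)=e^{-z_1}+\int_{z_2}^\infty e^{-x+\epsilon\sin x}\,dx .$$
This function is analytic and admissible, and $\log(w_1/w_2)=z_2-z_1-\epsilon\sin z_2$. Let $x$ be uniform on $[0,2\pi]$ and let $\epsilon>0$. The function $V_\epsilon$ with wedge $(x,x)$ has the same cross-sections as the CES function $V_0$ with wedge $(\epsilon\sin x,0)$. Only the second is homothetic.

\medskip
In both examples the wedges can be normalized as in (c) by passing to translates. Example 3 violates both (R1) and (R2), and we do not know whether (R1) alone suffices. Some familiar forms fail (R2), including the almost ideal system of \citet{DM}. We also do not treat unbounded wedges, measurement error in shares, or the precision with which a population can be estimated.

\subsection{Proof sketch of Theorem \ref{thm:main}}

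The difference of two populations with the same cross-sections is a linear relation among share functions, with signed measures as coefficients. The theorem follows from the next result, which says that a regular function cannot take part in such a relation.

\begin{proposition}\label{prop:key}
Let $g_1,\dots,g_H:\R^n\to\R^d$ be analytic, and let $\nu_1,\dots,\nu_H$ be finite signed measures on $\R^n$ with compact support. Suppose that
\begin{equation}\label{eq:rel}
\sum_{h=1}^H\int f\big(g_h(q+\ell)\big)\,d\nu_h(\ell)=0\quad\text{for all $q\in\R^n$ and all continuous $f$}.
\end{equation}
Suppose also that $g_1$ is aperiodic, that none of $g_2,\dots,g_H$ is a translate of $g_1$, and that either
\begin{itemize}
\item[{\em (A)}] $d=n-1$ and $g_1$ satisfies {\em (R2)} with $K=n$, or
\item[{\em (B)}] $d=n$ and $Dg_1$ is nonsingular at some point.
\end{itemize}
Then $\nu_1=0$.
\end{proposition}

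To prove it, we test (\ref{eq:rel}) against functions that oscillate at a high frequency $t$, in direction $\theta$ in the shares and in direction $\xi$ in the budgets. Up to exponentially small errors, the test detects only those points $z$ at which $g_h(z)$ has a prescribed value and $Dg_h(z)^\top\theta=\xi$. Several such points can contribute, and their contributions can cancel.

We show that a point which persistently accompanies a point of $g_1$ must lie on a parallel iso-share curve. Its contribution then carries a factor $\sqrt{1+r\omega}$, where $\omega$ measures the curvature of the curve of $g_1$, and $r$ vanishes identically only for translates of $g_1$. By (R2), we can vary $\omega$ while holding everything else fixed. Square roots with different values of $r$ are linearly independent, so Cramer's rule isolates $\nu_1$. Its Fourier transform must then decay exponentially along rays, which for a compactly supported measure forces $\nu_1=0$.

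The passage from exponential decay to vanishing is the one used for analytic Radon transforms by \citet{BQ}. Cancellation between distant points, and the use of unequal weights to undo it, are familiar in tomography \citep{MSU}. Eliminating an unknown convolution factor across several channels goes back to blind deconvolution \citep{XLTK}. In those terms, the difficulty here is that the competing curves are unknown and unrestricted in number.

\section{Homothetic and Expenditure-Augmented Utility}\label{sec:aug}

In two other models the observed outcome is $g_h(q+\ell)$, where $g_h:\R^n\to\R^n$.

In the \textbf{homothetic model}, all consumers have homothetic preferences. Here $n=K-1$, the vectors $q$ and $\ell$ are log price indices and wedges relative to good $K$, and $g_h$ gives the shares.

In the \textbf{augmented utility model} of \citet{DKQS}, with inattention to prices as in \citet{QT}, a consumer buys the bundle $x$ that maximizes $W_h(x,-p\cdot x)$ at her perceived prices $p$. Here $n=K$, $q=\log\overline p$, and $g_h(z)$ is the bundle chosen at log prices $z$.

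In either model we define populations and cross-sections as in Section \ref{sec:model}, with $g_h$ in place of $s_h$.

\begin{theorem}\label{thm:square}
Let $\mathcal P$ and $\mathcal P'$ be two populations in the homothetic model, or two in the augmented utility model. Suppose each $g_h$ in $\mathcal P$ is aperiodic and has a nonsingular Jacobian at some point. Then statements {\em (i)} and {\em (ii)} of Theorem \ref{thm:main} are equivalent.
\end{theorem}

The hypothesis holds for CES preferences other than Cobb--Douglas and, more generally, whenever $g_h$ is one-to-one and analytic. With one type and a one-to-one $g_h$, this is a simultaneous equations model of the kind identified by \citet{Matzkin} and \citet{BH}. Theorem \ref{thm:square} allows an unknown number of types and does not require invertibility. Example 3 shows why, in the homothetic model, $\mathcal P'$ must also be homothetic.

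\section*{Appendix}

We write $B_r$ for the closed ball of radius $r$ about the origin, and $\ii$ for the imaginary unit. We use repeatedly that an analytic function on a connected open set is either identically zero or vanishes only on a null set.

\head{Proof of Proposition \ref{prop:generic}.} Up to an irrelevant constant, the perturbation is an arbitrary polynomial of degree at most $4K+3$ in the coordinates $(e^{-z_1},\dots,e^{-z_K})$. Such polynomials can have arbitrary derivatives of orders one to four at one point. They can also have arbitrary gradients at $2K+2$ distinct points. To see this, multiply an arbitrary affine function by the squares of $2K+1$ affine functions, which vanish at the other points but not at a chosen one.

Fix $z^0$ with $z^0_1\ne z^0_2$. The entries of the Jacobian of $(TT^\top,\kappa)$ at $z^0$ are rational functions of the derivatives of orders one to four of the indirect utility function. In Example 1, $Ds$ has rank $K-1$ and this Jacobian has rank $K$ at $z^0$. Hence both rank conditions hold whenever those derivatives avoid the zero set of a certain nonzero polynomial. The derivatives are an affine and surjective function of $\beta$, so the rank conditions hold for almost every $\beta$. They then hold near $z^0$, and they imply (R2) because $DT$ has rank at most $K-1$.

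For (R1), fix distinct points $z^1,\dots,z^{2K+1}$. Given $a\ne0$, join two of them if they differ by $a$. The resulting graph is a disjoint union of paths. So there is a set $I$ of $K+1$ indices for which the $2K+2$ points $z^j$ and $z^j+a$, $j\in I$, are distinct. For each $I$, the set of $a$ with this property is open. For such $a$, consider
$$(\beta,a)\mapsto\big(s_{\beta,1}(z^j+a)-s_{\beta,1}(z^j)\big)_{j\in I}\in\R^{K+1},$$
where $s_{\beta,1}$ is the share of good 1 under $V_\beta$. Its derivative in $\beta$ is surjective, since the gradients of $V_\beta$ at these points can be varied independently. Its zero set is therefore a manifold of dimension $\dim\beta-1$, whose projection on $\beta$ is null. Any $\beta$ that violates (R1) lies in one of these finitely many null sets. \qed

\head{Oscillatory integrals.} The proof of Proposition \ref{prop:key} uses three standard tools.

First, given $0<r_1<r_2$, there are constants $\Gamma$ and $C_\alpha$ with the following property. For each integer $N\ge1$ there is a smooth \emph{cutoff} $\chi:\R^n\to[0,1]$, equal to one on $B_{r_1}$ and supported in $B_{r_2}$, such that $|\partial^\alpha\chi|\le C_\alpha$ for every $\alpha$ and
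\begin{equation}\label{eq:cut}
|\partial^\alpha\chi|\le(\Gamma N)^{|\alpha|}\quad\text{for }|\alpha|\le N.
\end{equation}
To construct it, convolve the indicator of $B_{(r_1+r_2)/2}$ with one mollifier of radius $(r_2-r_1)/8$ and $N$ mollifiers of radius $(r_2-r_1)/(8N)$. The first bound follows by differentiating the first mollifier. The second follows by differentiating each of the others at most once. This is Ehrenpreis's construction; see \citet[Section 1.4]{Hor}. A product of two functions satisfying (\ref{eq:cut}) satisfies it with $2\Gamma$ in place of $\Gamma$.

Second, we use stationary phase \citep[Theorem 7.7.5]{Hor}. Let $\Psi$ be smooth with $\operatorname{Im}\Psi\ge0$, $\Psi(0)=0$, $\nabla\Psi(0)=0$, $D^2\Psi(0)$ nonsingular, and $\nabla\Psi\ne0$ on $B_\delta\setminus\{0\}$. Let $\psi_t$ be supported in $B_\delta$ and equal to one near $0$, with derivatives of each order bounded uniformly in $t$. Then
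\begin{equation}\label{eq:sp}
\lim_{t\to\infty}\Big(\frac t{2\pi}\Big)^{n/2}\int\psi_te^{\ii t\Psi}\,dx=\big[\det(-\ii D^2\Psi(0))\big]^{-1/2}.
\end{equation}
The branch of the square root is continuous on the nonsingular symmetric matrices with positive semidefinite real part \citep[Section 3.4]{Hor}.

The third tool is the following estimate, which we prove for completeness.

\begin{lemma}\label{lem:nonstat}
Let $\Phi:\R^n\to\mathbb C$ be analytic with $\operatorname{Im}\Phi\ge0$. Let $X$ be a compact set on which $\operatorname{Im}\Phi+|\nabla\operatorname{Re}\Phi|^2>0$, and let $\Gamma>0$. For every sufficiently small $\epsilon>0$ there are $C,c>0$ such that
$$\Big|\int p\,e^{\ii t\Phi}\,dx\Big|\le Ce^{-ct}$$
whenever $t\ge1/\epsilon$ and $p$ is smooth, supported in $X$, and satisfies {\em (\ref{eq:cut})} with $N=\lfloor\epsilon t\rfloor$.
\end{lemma}

\noindent\emph{Proof.} Let $v=\nabla\operatorname{Re}\Phi$, and extend $\Phi$ holomorphically to a complex neighborhood of $X$. By Taylor's formula there is $\tau_0>0$ such that, for $x\in X$ and $0\le\tau\le\tau_0$,
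$$\operatorname{Im}\Phi(x+\ii\tau v(x))\ge\operatorname{Im}\Phi(x)+\tfrac12\tau|v(x)|^2,\qquad \Gamma\tau\sum_k|v_k(x)|\le\frac1{2e}.$$
So $\operatorname{Im}\Phi\ge0$ at all these points, and $\operatorname{Im}\Phi\ge c_0>0$ at those with $\tau=\tau_0$. Put
$$\tilde p(x+\ii y)=\sum_{|\alpha|<N}\partial^\alpha p(x)\frac{(\ii y)^\alpha}{\alpha!},\quad\text{so that}\quad
\frac{\partial\tilde p}{\partial\bar z_k}=\frac12\sum_{|\alpha|=N-1}\partial_k\partial^\alpha p(x)\frac{(\ii y)^\alpha}{\alpha!}.$$
For $y=\tau v(x)$, the bounds (\ref{eq:cut}) and $N^N/N!\le e^N$ give $|\tilde p|\le e^N$ and $|\partial\tilde p/\partial\bar z_k|\le e\Gamma N2^{-N}$. Apply Stokes' theorem to the form $\tilde p\,e^{\ii t\Phi}dz_1\wedge\dots\wedge dz_n$ on the chain $(x,\tau)\mapsto x+\ii\tau v(x)$. It bounds the integral by a constant times $e^{N-c_0t}+N2^{-N}$. Any $\epsilon\le c_0/2$ will do. \qed

\head{Proof of Proposition \ref{prop:key}.} Let $B_\rho$ contain the supports of all the $\nu_h$. For $(z,\theta)\in\R^n\times\R^d$, write
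$$A=Dg_1(z),\qquad M=D^2(\theta\cdot g_1)(z),\qquad \xi=A^\top\theta .$$

\medskip\noindent\emph{Step 1: a set of test directions.} We find a nonempty open set $\Omega$ of pairs $(z,\theta)$ on which
\begin{equation}\label{eq:ker}
\ker A\cap\ker M=\{0\}.
\end{equation}
In case (B), take the set on which $A$ is nonsingular.

In case (A), shrink the open set in (R2) to a set $Z$ on which $T$ is analytic and $DT$ has constant rank. On $Z$, the range of $A^\top$ is $T^\perp$. Differentiating $\xi\cdot T=0$ in the direction $T$ gives
$$\omega:=T^\top MT=-\xi\cdot\kappa .$$
Let $\Omega$ be the set of $(z,\theta)$ with $z\in Z$, $\omega\ne0$, and $\xi\cdot(D\kappa)v\ne0$ for some $v\in\ker DT$. It is open, and (\ref{eq:ker}) holds on it because $MT\neq0$. To see that it is nonempty, use (R2) to choose $z$ with $\kappa\ne0$, and $v\in\ker DT$ with $(D\kappa)v\ne0$. Differentiating $\kappa\cdot T=0$ shows that $(D\kappa)v$, like $\kappa$, lies in $T^\perp$. Hence some $\xi\in T^\perp$ is orthogonal to neither vector.

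In case (A), through each point of $\Omega$ there is a short smooth path $\sigma\mapsto(z(\sigma),\theta(\sigma))$ along which \emph{$T$ and $\xi$ are constant and $\omega$ is strictly monotone}. Indeed, let $z(\sigma)$ move within the level set of $T$ with initial velocity $v$, and let $\theta(\sigma)$ solve $Dg_1(z(\sigma))^\top\theta(\sigma)=\xi$. We call these \emph{test paths}. In case (B), we take test paths to be constant and set $\omega=0$.

\medskip\noindent\emph{Step 2: matches.} Let $\Lambda_h(z,\theta)=(g_h(z),\theta,Dg_h(z)^\top\theta)$. Call $(h,z')$ a \emph{match} of $(z,\theta)$ if $\Lambda_h(z',\theta)=\Lambda_1(z,\theta)$.

By (\ref{eq:ker}), $\Lambda_1$ is an immersion on $\Omega$. After shrinking $\Omega$, there is therefore a linear map $\Pi$ such that $\Pi\Lambda_1$ is an analytic diffeomorphism of $\Omega$ onto an open set $O\subset\R^{n+d}$. For each $h$, cover the regular points of $\Pi\Lambda_h$ that are mapped into $O$ by countably many open sets $U$, each mapped diffeomorphically onto a ball in $O$. On each such ball, the analytic map
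\begin{equation}\label{eq:diff}
\Lambda_h\circ(\Pi\Lambda_h|_U)^{-1}-\Lambda_1\circ(\Pi\Lambda_1|_\Omega)^{-1}
\end{equation}
is either identically zero or vanishes only on a null set. By Sard's theorem, we may choose $(z^0,\theta^0)\in\Omega$ whose image in $O$ avoids all these null sets and is a regular value of every $\Pi\Lambda_h$.

If $(h,z')$ is a match of $(z^0,\theta^0)$, then $(z',\theta^0)$ lies in some $U$ for which (\ref{eq:diff}) is identically zero. So every $(z,\theta)$ near $(z^0,\theta^0)$ has exactly one match of type $h$ near $z'$, and this match depends analytically on $(z,\theta)$. In particular, the matches of $(z^0,\theta^0)$ form a closed discrete set.

Choose $R>2\rho+3$ so that none of these matches is at distance exactly $R$ from $z^0$. By compactness, there is a neighborhood $\Omega_0\subset\Omega$ of $(z^0,\theta^0)$ on which the matches $(h,z')$ with $|z'-z|\le R$ are exactly the distinct pairs
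$$\big(h_j,\;z+y_j(z,\theta)\big),\qquad j=1,\dots,J.$$
Here the $y_j$ are analytic, $|y_j|<R$, and $(h_1,y_1)=(1,0)$.

\medskip\noindent\emph{Step 3: matches lie on parallel curves.} Let $A_j$ and $M_j$ be the Jacobian of $g_{h_j}$ and the Hessian of $\theta\cdot g_{h_j}$ at $z+y_j$. On $\Omega_0$ we have
\begin{equation}\label{eq:match}
g_{h_j}(z+y_j)=g_1(z),\qquad A_j^\top\theta=A^\top\theta=\xi .
\end{equation}
Differentiating the first equation and multiplying by $\theta$ gives $\xi\cdot dy_j=0$. Hence $d(\xi\cdot y_j)=y_j\cdot d\xi$.

Since $d\xi=M\,dz+A^\top d\theta$, condition (\ref{eq:ker}) makes $\xi$ a submersion. Shrink $\Omega_0$ so that it is connected and the level sets of $\xi$ in it are connected. Then $\xi\cdot y_j=\gamma_j(\xi)$ for an analytic function $\gamma_j$, and
$$y_j=\nabla\gamma_j(\xi).$$
Let $P_j=D^2\gamma_j(\xi)$. Both $y_j$ and the symmetric matrix $P_j$ are constant along test paths. We have $dy_j=P_j(M\,dz+A^\top d\theta)$, so differentiating (\ref{eq:match}) gives
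\begin{equation}\label{eq:ids}
A_j(I+P_jM)=A,\qquad M_j(I+P_jM)=M,\qquad A_jP_jA^\top=0 .
\end{equation}
The first two identities and (\ref{eq:ker}) show that $I+P_jM$ is invertible.

In case (B), $A$ and $A_j$ are invertible, so $P_j=0$. We set $r_j=0$.

In case (A), $\ker A_j$ is spanned by $T_j=T+P_jMT$. Consider the matrix $P_j+TT^\top/\omega$. By the third identity in (\ref{eq:ids}), it maps $T^\perp$ into the span of $T_j$. It also maps $MT$ to $T_j$, and $MT\notin T^\perp$. So it has rank at most one. Along a test path, $P_j$ and $T$ are fixed while $\omega$ varies. In an orthonormal basis that begins with $T$, the entries of $P_j$ therefore satisfy
$$\big((P_j)_{11}+1/\omega\big)(P_j)_{kl}=(P_j)_{1k}(P_j)_{1l}\qquad(k,l\ge2)$$
for an interval of values of $\omega$. This forces $(P_j)_{kl}=0$ and then $(P_j)_{1k}=0$. Thus $P_j=r_jTT^\top$ throughout $\Omega_0$, where $r_j=T^\top P_jT$ is analytic and constant along test paths.

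In both cases $AP_j=0$, so (\ref{eq:ids}) gives $A_j=A$ and
\begin{equation}\label{eq:hess}
(M_j+\ii A_j^\top A_j)(I+P_jM)=M+\ii A^\top A,\qquad\det(I+P_jM)=1+r_j\omega .
\end{equation}
The matrix $M+\ii A^\top A$ is nonsingular. Indeed, if it annihilates $x\in\mathbb C^n$, the imaginary part of $x^*(M+\ii A^\top A)x$ gives $Ax=0$. Then $Mx=0$, and $x=0$ by (\ref{eq:ker}).

Call $j$ and $j'$ \emph{equivalent} if $r_j=r_{j'}$ on all of $\Omega_0$. In that case $P_j=P_{j'}$, so $y_j-y_{j'}$ is a constant vector $y$. The points $z+y_{j'}$ fill an open set, because $I+P_{j'}M$ is invertible. By (\ref{eq:match}) and analyticity,
\begin{equation}\label{eq:transl}
g_{h_j}(\cdot+y)=g_{h_{j'}}\quad\text{on }\R^n.
\end{equation}
Our assumptions on $g_1$ then imply that the index $1$ is equivalent only to itself. Number the equivalence classes $b=1,\dots,L$, with the first class equal to $\{1\}$. Let $\Omega_1$ be the open dense subset of $\Omega_0$ on which inequivalent indices have different values of $r_j$.

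\medskip\noindent\emph{Step 4: the test functions.} Fix a point of $\Omega_1$, and a test path through it that lies in $\Omega_0$. From now on $\xi$, $y_j$, and $r_j$ denote their constant values on this path. For $j$ in class $b$, put
$$G_b=g_{h_j}(\cdot+y_j),\qquad \zeta_b(\sigma)=\big[\det\big(-\ii(M_j+\ii A_j^\top A_j)\big)\big]^{-1/2},$$
where the matrices are evaluated along the path. By (\ref{eq:transl}) and (\ref{eq:hess}), neither depends on the choice of $j$ in the class.

The functions $\zeta_1,\dots,\zeta_L$ are linearly independent. This is clear in case (B), where $L=1$. In case (A), (\ref{eq:hess}) shows that $\zeta_b/\zeta_1$ is a continuous, nonvanishing square root of $1+r_j\omega$. Here $\omega$ ranges over an interval, the numbers $r_j$ differ across classes, and $r_1=0$. Take a vanishing linear combination of these roots, and continue it analytically in $\omega$ once around $-1/r_j$, for $j$ in a class $b\ge2$. This reverses the sign of the $b$th root and of no other, so its coefficient is zero. The coefficient of the first root, a nonzero constant, is then zero too.

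We may therefore choose $\sigma_1,\dots,\sigma_L$ such that
\begin{equation}\label{eq:det}
\det\big[\zeta_b(\sigma_a)\big]_{b,a\le L}\ne0 .
\end{equation}
For each $a$, write $z_a=z(\sigma_a)$, $\theta_a=\theta(\sigma_a)$, and $w_a=g_1(z_a)$, and define
\begin{align*}
\phi_a(w)&=\theta_a\cdot(w-w_a)+\tfrac{\ii}2|w-w_a|^2,\\
\Phi_{ha}(x)&=\phi_a\big(g_h(z_a+x)\big)-\xi\cdot x,\\
\Psi_{ba}(x)&=\phi_a\big(G_b(z_a+x)\big)-\xi\cdot x .
\end{align*}
These functions are analytic and have nonnegative imaginary parts. The quantities $\operatorname{Im}\Phi_{ha}$ and $\nabla\operatorname{Re}\Phi_{ha}$ both vanish at $x$ exactly when $(h,z_a+x)$ is a match of $(z_a,\theta_a)$. For $x\in B_R$, this means that $(h,x)=(h_j,y_j)$ for some $j$. For $j$ in class $b$, we also have
\begin{gather*}
\Phi_{h_ja}(x+y_j)=\Psi_{ba}(x)-\xi\cdot y_j,\\
\Psi_{ba}(0)=0,\qquad\nabla\Psi_{ba}(0)=0,\qquad D^2\Psi_{ba}(0)=M_j+\ii A_j^\top A_j .
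\end{gather*}

For $t>0$, let $\mu_h$ be the image of the complex measure $e^{\ii t\xi\cdot\ell}d\nu_h(\ell)$ under $\ell\mapsto-\ell$. It is supported in $B_\rho$, and its total variation does not depend on $t$. Apply (\ref{eq:rel}) at $z_a+q$ with $f=e^{\ii t\phi_a}$, and multiply by $e^{-\ii t\xi\cdot q}$. This gives the convolution identity
\begin{equation}\label{eq:conv}
\sum_he^{\ii t\Phi_{ha}}*\mu_h=0\qquad(a=1,\dots,L).
\end{equation}

\medskip\noindent\emph{Step 5: isolating $\nu_1$.} Choose $0<\delta\le1/L$ so small that the balls $y_j+B_\delta$ with a common value of $h_j$ are disjoint, and $\nabla\Psi_{ba}\ne0$ on $B_\delta\setminus\{0\}$ for all $b$ and $a$. Take cutoffs of order $N=\lfloor\epsilon t\rfloor$ as follows: $\psi$ equals one on $B_{\delta/2}$ and is supported in $B_\delta$, while $\chi$ equals one on $B_{\rho+1}$ and is supported in $B_{\rho+2}$. Define
$$u_{ba}=\psi e^{\ii t\Psi_{ba}},\qquad m_b=\sum_{j\text{ in class }b}e^{-\ii t\xi\cdot y_j}\,\mu_{h_j}(\cdot-y_j),\qquad E_a=\sum_{b=1}^Lu_{ba}*m_b .$$
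Note that $m_1=\mu_1$. With $\psi_h=\sum_{j:h_j=h}\psi(\cdot-y_j)$, identity (\ref{eq:conv}) gives
$$E_a=\sum_h\big(\psi_he^{\ii t\Phi_{ha}}\big)*\mu_h=-\sum_h\big((1-\psi_h)e^{\ii t\Phi_{ha}}\big)*\mu_h .$$
Consequently, for $y\in B_1$,
$$\int\chi(q+y)E_a(q)\,dq=-\sum_h\iint\chi(x+y'+y)\big(1-\psi_h(x)\big)e^{\ii t\Phi_{ha}(x)}\,dx\,d\mu_h(y').$$
In the inner integral, the factor multiplying the exponential satisfies (\ref{eq:cut}) with a fixed $\Gamma$. Since $R>2\rho+3$, it is supported in the compact set obtained from $B_R$ by removing the open balls of radius $\delta/2$ about the $y_j$ with $h_j=h$. By Step 4, Lemma \ref{lem:nonstat} applies on this set. Fixing $\epsilon$ small enough for all $h$ and $a$, we obtain $c>0$ such that
\begin{equation}\label{eq:small}
\int\chi(q+y)E_a(q)\,dq=O(e^{-ct})\quad\text{uniformly in }y\in B_1 .
\end{equation}

Compactly supported complex measures form a commutative ring under convolution. In this ring, let $\Delta$ be the determinant of the matrix $[u_{ba}]$, and let $\Delta_a$ be the cofactor of $u_{1a}$. (If $L=1$, the cofactor is the unit mass at the origin.) Since $L\delta\le1$, these measures are supported in $B_1$. Since $|u_{ba}|\le1$, their total variations are bounded uniformly in $t$. Cramer's rule gives
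$$\Delta*\mu_1=\sum_a\Delta_a*E_a .$$
Integrate both sides against $\chi$. By (\ref{eq:small}), the right side contributes $O(e^{-ct})$. The left side is supported in $B_{\rho+1}$, where $\chi=1$, and total mass is multiplicative under convolution. Therefore
$$\det\Big[\int u_{ba}\,dx\Big]\cdot\int e^{\ii t\xi\cdot\ell}\,d\nu_1(\ell)=O(e^{-ct}).$$
By (\ref{eq:sp}) and (\ref{eq:det}), the determinant is asymptotic to a nonzero multiple of $t^{-Ln/2}$. So $\int e^{\ii t\xi\cdot\ell}d\nu_1(\ell)$ decays exponentially as $t\to+\infty$. Since $\nu_1$ is real, the same holds as $t\to-\infty$.

By Fourier inversion, the image of $\nu_1$ under $\ell\mapsto\xi\cdot\ell$ has an analytic density on $\R$. This density has compact support, so it is zero. In particular, the Fourier transform of $\nu_1$ vanishes at $\xi$. This holds for every $\xi$ in the image of $\Omega_1$, which is a nonempty open set. The Fourier transform of $\nu_1$ is analytic, so it vanishes identically and $\nu_1=0$. \qed

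\head{Proof of Theorems \ref{thm:main} and \ref{thm:square}.} We write $s_h$ for the type functions in all three models. Clearly (ii) implies (i), so suppose (i) holds.

If $f$ is a polynomial, the right side of (\ref{eq:cross}) is analytic in $q$, because the $s_h$ are analytic and the $\eta_h$ have compact support. The moments of the two cross-sections agree on a set of positive measure, and hence at every $q$. Cross-sections have compact support, so they coincide at every $q$.

Fix a type $h$ of $\mathcal P$. At most one type $h'$ of $\mathcal P'$ has a function of the form $s'_{h'}=s_h(\cdot+a)$. If there is one, let $\nu=\pi_h\eta_h-\pi'_{h'}\eta'_{h'}(\cdot-a)$. Otherwise let $\nu=\pi_h\eta_h$. The difference of the two versions of (\ref{eq:cross}) is then a relation of the form (\ref{eq:rel}), with $g_1=s_h$ and $\nu_1=\nu$, in which no other function is a translate of $s_h$. Proposition \ref{prop:key} gives $\nu=0$, using case (A) for Theorem \ref{thm:main} and case (B) for Theorem \ref{thm:square}.

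Since $\pi_h>0$, the type $h'$ exists, $\pi_h=\pi'_{h'}$, and $\eta_h$ is $\eta'_{h'}$ shifted by $a$. The normalization (c) gives $e^{a_k}=1$ for every $k$, so $a=0$. The map $h\mapsto h'$ is one-to-one by (b). It is onto because the weights in each population are positive and sum to one. \qed

\medskip
Both corollaries follow at once. In the first, the set of budgets at which the cross-sections agree is closed because their moments are continuous in $q$.

\end{document}
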